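\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[left=1.20in,right=1.20in]{geometry}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Proj}{\mathrm{Proj}\,}
\newcommand{\Sym}{\mathrm{Sym}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\CK{\mathcal{K}}
\def\CF{\mathcal{F}}
\def\CH{\mathcal{H}}
\def\CO{\mathcal{O}}
\def\CV{\mathcal{V}}
\def\CW{\mathcal{W}}
\def\CX{\mathcal{X}}
\def\ff{\mathfrak{f}}
\def\sa{\underline{a}}
\def\mpn{\medskip\par\noindent}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{nota}[teo]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title{Universal Green rings}
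\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$. Let $G$ be a finite group whose Sylow $p$-subgroups are not cyclic, and have rank at least three if $p=2$. We prove that the rational Green ring of $G$ contains, up to a homogenizing variable, the Green ring of every finitely generated group. In particular, it has nilpotent elements of every order. For odd $p$ this is a dichotomy: a Green ring is either semisimple or {\em universal}. Finally, we answer a question of Bouc and Romero on the Green algebra of $(kG,kG)$-bimodules.
\end{abstract}

\section{Introduction}
The Green ring $a(G)$ of a finite group $G$, over an algebraically closed field $k$ of characteristic $p$, records how tensor products of modules break into indecomposable summands. The oldest question about it is whether $\Q a(G)=\Q\otimes a(G)$ is semisimple. This holds when the Sylow $p$-subgroups are cyclic (Green \cite{green}, O'Reilly \cite{oreilly}), and the Green ring of the Klein four group is reduced (Conlon \cite{conlon}). Nilpotent elements were found by Zemanek \cite{zemanek}, and then more systematically by Benson and Carlson \cite{BC}. Hindman \cite{hindman} constructed one of order three for $C_3\times C_3$. In \cite{BR}, Bouc and Romero observe that the Green rings of all finite groups together form a {\em Green field}, and they leave the semisimplicity of this Green field open.

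We show that a single small group already displays the behaviour of all groups. Suppose that $p$ is odd and $G$ contains $C_p\times C_p$, or that $p=2$ and $G$ contains $(C_2)^3$. Our main result, Theorem~\ref{main}, gives for {\em every finitely generated group} $\Gamma$ an injective homomorphism of rings without identity
$$T\,a(\Gamma)[T]\longrightarrow \Q a(G).$$
The variable $T$ keeps track of degrees: a homogeneous polynomial relation holds between virtual $\Gamma$-modules $x_i$ if and only if it holds between the images of the $x_iT$. These groups $G$ are well known to have wild representation type, but wildness says nothing about tensor products, and the theorem can be seen as its multiplicative counterpart. For odd $p$ the hypothesis on $G$ is also necessary. One consequence is that $a(G)$ has nilpotent elements of every order. We know of no earlier example of a finite group for which these orders are unbounded. For $p=2$ we do not decide which groups of rank at most two are universal.

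There are two constructions. In rank three, we twist a module by a local system on a reducible curve in its support variety. The tool is the gluing theorem of Balmer and Favi \cite{BF}. Gluing was used in \cite{BBC} to build endotrivial modules, and local systems appear in Mathew's Galois theory of stable categories \cite{mathew}. In rank two the support variety contains no such curve, and we use first order deformations of a periodic module instead. As in \cite{BC}, both constructions rely on cohomology classes which annihilate their own cones.

Section 2 collects the results that we quote. Sections 3 and 4 contain the two constructions, and Section 5 combines them and gives some examples. In Section 6, which is independent of the others, we settle the question of Example 3.19 of \cite{BR} for every finite group.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Modules are finite dimensional over $k$ unless otherwise stated, and ring homomorphisms need not preserve identity elements. If $G$ is a group, a Lie algebra or a finite group scheme, $a(G)$ is the Grothendieck ring of its modules for direct sums and tensor products. It is a free abelian group on the indecomposable modules.

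For the rest of this section $G$ is a finite group scheme. We write $\CK$ for its stable module category, and $\sa(G)$ for the quotient of $a(G)$ by the ideal spanned by projective modules. Two modules have the same class in $\sa(G)$ exactly when they are isomorphic in $\CK$.

\begin{lema}\label{lift}
Suppose that $G$ is a finite group, or that its group algebra is local. Then $\Q a(G)\to\Q\sa(G)$ has a section which is a ring homomorphism and commutes with the automorphisms of $G$.
\end{lema}
\begin{proof}
The Cartan matrix is invertible over $\Q$, so some rational combination $e$ of projective modules has the same composition factors as $k$. For $P$ projective, $P\otimes M$ depends only on the composition factors of $M$. Hence $e$ is the identity element of the ideal spanned by projective modules, and $x\mapsto(1-e)x$ gives the section.
\end{proof}

The even cohomology ring $H^{ev}(G,k)$ is finitely generated, and the cohomology of a subgroup scheme is finite over it \cite{FS}. Set $\CX=\Proj H^{ev}(G,k)$. The {\em support} of a module $M$ is the closed subset of $\CX$ defined by the annihilator of $\Ext^*_G(M,M)$. It is empty exactly when $M$ is projective, it is unchanged by duality, and the support of a tensor product is the intersection of the supports. These supports identify $\CX$ with the spectrum of the tensor triangulated category $\CK$ (see \cite{FP} and \cite{BIKP}).

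For $\zeta\in H^d(G,k)$, the module $k/\zeta$ is defined by an exact triangle
$$\Omega^dk\stackrel{\zeta}{\longrightarrow}k\longrightarrow k/\zeta\longrightarrow\Omega^{d-1}k.$$
When $d$ is even, its support is the zero locus of $\zeta$. The next lemma is due to Carlson \cite{carlson} and Langer \cite{langer}.

\begin{lema}\label{productive}
Let $\zeta\neq0$ have even degree $d>0$. Suppose that $p$ is odd, or that $G$ is a finite group and $\zeta$ is a square. Then $\zeta$ acts as zero on $k/\zeta$. In particular $k/\zeta\otimes k/\zeta\cong k/\zeta\oplus\Omega^{d-1}(k/\zeta)$ in $\CK$.
\end{lema}
\begin{proof}
Let $p$ be odd. Represent the cone of $\zeta$ in the derived category by a bounded complex $D$ in non negative degrees. Its cohomology is $k$ in degrees $0$ and $d-1$. The complex $\Sym^2D$ is a direct summand of $D\otimes D$, and $d-1$ is odd, so the composite $k\otimes D\to D\otimes D\to\Sym^2D$ is a quasi-isomorphism. Thus the first map splits, which means that $\zeta\otimes D=0$.

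For $p=2$, Langer's theorem says that $\zeta$ acts as zero on $k/\zeta$ if and only if $Sq^{d-1}\zeta$ is a multiple of $\zeta$, where $Sq^{d-1}$ is extended semilinearly to $k$ (see \cite{yalcin}, Corollary 1.4). By the Cartan formula, $Sq^{d-1}$ vanishes on squares.
\end{proof}

For an open subset $U$ of $\CX$, let $\CK(U)$ be the idempotent completion of the Verdier quotient of $\CK$ by the modules whose support misses $U$. The functor $\CK\to\CK(U)$ is exact and symmetric monoidal.

\begin{teo}[\cite{BF}, Sections 4 and 5]\label{gluing}
Let $\CX=U_1\cup U_2$ be an open cover, and set $U_{12}=U_1\cap U_2$. Let $M_j$ be an object of $\CK(U_j)$ for $j=1,2$, and let $\theta:M_1\to M_2$ be an isomorphism in $\CK(U_{12})$. There exist a module $M$ and isomorphisms $\alpha_j:M\to M_j$ in $\CK(U_j)$ such that $\alpha_2=\theta\alpha_1$ in $\CK(U_{12})$. This module is unique up to isomorphism in $\CK$.
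\end{teo}

We call $M$ the {\em gluing} along $\theta$. Finally, we need a lemma of Auslander. It is the non degeneracy property which makes the Green ring a Green field.

\begin{lema}[\cite{auslander}]\label{auslander}
Let $V$ and $V'$ be modules over a $k$-algebra. If $\dim\Hom(V,W)=\dim\Hom(V',W)$ for all modules $W$, then $V\cong V'$.
\end{lema}

\section{Rank three}

In this section $G$ is a finite group scheme with a subgroup scheme $E$, which is either $(C_p)^3$ or, for $p$ odd, $(\alpha_p)^3$. The latter corresponds to the abelian Lie algebra of dimension three with zero $p$-map, and it will be needed in Section 5. In both cases $H^*(E,k)$ contains a polynomial algebra $S$ on three generators of degree 2. It is free over $S$, on a basis with Poincar\'e polynomial $(1+s)^3$, and the $p$-th power of any class of even degree lies in $S$.

\begin{teo}\label{three}
Let $\Gamma$ be a finitely generated group. To each $k\Gamma$-module $V$ and each $m\geq1$ one can attach a $G$-module $\Phi_m(V)$, in such a way that $[V]T^m\mapsto[\Phi_m(V)]$ defines a ring homomorphism $T\,a(\Gamma)[T]\to\sa(G)$. Its composite with restriction to $E$ is injective.
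\end{teo}

\begin{nota}
Fix generators $\gamma_1=1,\gamma_2,\ldots,\gamma_N$ of $\Gamma$, with $N\geq4$. We identify the topological space $\Proj H^{ev}(E,k)$ with $\PP^2=\Proj S$, so restriction gives a map $\pi:\PP^2\to\CX$. Its image $Z$ is an irreducible closed surface. It is the zero locus of homogeneous generators $\eta_1,\ldots,\eta_r$ of the kernel of $H^{ev}(G,k)\to H^{ev}(E,k)$.

Choose homogeneous classes $\zeta_1,\ldots,\zeta_N$ of positive even degree, which cut out curves $Z_1,\ldots,Z_N$ on $Z$, no three having a common point. This can be done by prime avoidance: take $\zeta_i$ not vanishing on $Z$, nor on a component of an earlier curve, nor at a point where two earlier curves meet. Replacing $\zeta_i$ by its $p$-th power, we can assume that its restriction $f_i$ lies in $S$. Set $\zeta=\prod\zeta_i$ and $f=\prod f_i$, and let $C_i$ and $C$ be the closed subschemes of $\PP^2$ defined by $f_i$ and $f$. Finally, set
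$$L=k/\zeta\otimes k/\eta_1\otimes\cdots\otimes k/\eta_r,$$
$$U_1=\CX-\bigcup_{|i-j|=1}(Z_i\cap Z_j),\qquad U_2=\CX-\bigcup_{|i-j|\geq2}(Z_i\cap Z_j).$$
Then $\CX=U_1\cup U_2$, and the sets $Z_i\cap U_{12}$ are pairwise disjoint. For an open subset $U$ of $\CX$, we write $U'=\pi^{-1}(U)$.
\end{nota}

\begin{lema}
In $\CK(U_{12})$ we have $L\cong L_1\oplus\cdots\oplus L_N$, where $L_i$ is a module with support $Z_i$.
\end{lema}
\begin{proof}
Let $\zeta'$ and $\zeta''$ be the products of the $\zeta_i$ over two disjoint sets of indices. By the octahedral axiom, $k/\zeta'\zeta''$ is an extension of $k/\zeta'$ by a shift of $k/\zeta''$. Tensor this triangle with all the $k/\eta_j$. The connecting morphism becomes a morphism $M\to M'$ between modules whose supports do not meet inside $U_{12}$. Any morphism $M\to M'$ factors through $M\otimes M^*\otimes M'$, which is zero in $\CK(U_{12})$. So the triangle splits there, and we conclude by induction.
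\end{proof}

Let $e_1,\ldots,e_N$ be the corresponding idempotent endomorphisms of $L$ in $\CK(U_{12})$. For $i\neq j$ we have $e_i\otimes e_j=0$, since $L_i\otimes L_j$ vanishes in $\CK(U_{12})$. Hence the $e_i^{\otimes m}$ are orthogonal idempotents whose sum is the identity of $L^{\otimes m}$.

\begin{defi}
Let $V$ be a $k\Gamma$-module, on which we let $G$ act trivially. We define $\Phi_m(V)$ as the gluing of two copies of $V\otimes L^{\otimes m}$, over $U_1$ and $U_2$, along the automorphism
$$\theta_{V,m}=\sum_{i=1}^N\gamma_i\otimes e_i^{\otimes m}.$$
\end{defi}

\begin{lema}\label{mult}
In $\CK$, the module $\Phi_m(V)$ depends only on the isomorphism class of $V$, and
$$\Phi_m(V\oplus W)\cong\Phi_m(V)\oplus\Phi_m(W),\qquad\Phi_m(V)\otimes\Phi_n(W)\cong\Phi_{m+n}(V\otimes W).$$
\end{lema}
\begin{proof}
The tensor product is a gluing along $\theta_{V,m}\otimes\theta_{W,n}$. After reordering the factors, this automorphism is
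$$\sum_{i,j}(\gamma_i\otimes\gamma_j)\otimes e_i^{\otimes m}\otimes e_j^{\otimes n}=\sum_i(\gamma_i\otimes\gamma_i)\otimes e_i^{\otimes(m+n)}=\theta_{V\otimes W,m+n}.$$
So the last isomorphism follows from the uniqueness in Theorem~\ref{gluing}, as do the other two assertions.
\end{proof}

To recover $V$ we use sheaves. For a module $M$, let $\CH(M)$ be the coherent sheaf on $\PP^2$ associated to the graded $S$-module $\bigoplus_{n>0}H^{2n}(E,M)$. It depends only on the stable class of the restriction of $M$ to $E$. The functor $\CH$ takes exact triangles to exact sequences, and $\CH(M)$ is supported in the inverse image of the support of $M$. It therefore induces functors from $\CK(U)$ to coherent sheaves on $U'$, compatible with restriction to smaller open sets.

For a $k\Gamma$-module $V$, let $\CV$ be the vector bundle on $C$ obtained by gluing two copies of $V\otimes\CO_C$, over $U_1'$ and $U_2'$, by the transition function equal to $\gamma_i$ on $C_i\cap U_{12}'$.

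\begin{lema}\label{sheaf}
There are non zero polynomials $q_m(u)=\sum_an_{m,a}u^a$, with coefficients in $\mathbb{N}$ and strictly increasing degrees, such that for all $V$ and $m$
$$\CH\big(\Phi_m(V)\big)\cong\bigoplus_a\CV(-a)^{\oplus n_{m,a}}.$$
\end{lema}
\begin{proof}
Let $d$ and $d_j$ be the degrees of $\zeta$ and $\eta_j$. The restriction of $k/\eta_j$ to $E$ is $k\oplus\Omega^{d_j-1}k$. By Lemma~\ref{productive}, the restriction of $L^{\otimes m}$ is thus a direct sum of shifts of $k/f$. As $f$ is not a zero divisor in $H^*(E,k)$, we see that $H^*(E,L^{\otimes m})$ agrees in large degrees with a free $S/(f)$-module, on a basis with Poincar\'e polynomial
$$Q_m(s)=(1+s)^3(1+s^{d-1})^{m-1}\prod_j(1+s^{d_j-1})^m.$$
Let $n_{m,a}$ be the coefficient of $s^{2a}$ in $Q_m$. Then $\CH(L^{\otimes m})\cong\bigoplus_a\CO_C(-a)^{\oplus n_{m,a}}$. The top two coefficients of $Q_m$ are positive, and $\deg Q_{m+1}-\deg Q_m\geq d-1\geq2$. So the degrees of the $q_m$ increase strictly.

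The sheaf $\CH(\Phi_m(V))$ is obtained by gluing two copies of $V\otimes\CH(L^{\otimes m})$ along $\sum_i\gamma_i\otimes\CH(e_i^{\otimes m})$. The idempotents $\CH(e_i^{\otimes m})$ add up to the identity, and their images are supported on the disjoint sets $C_i\cap U_{12}'$. Hence $\CH(e_i^{\otimes m})$ is the identity on $C_i\cap U_{12}'$ and zero elsewhere. It follows that $\CH(\Phi_m(V))\cong\CV\otimes\CH(L^{\otimes m})$.
\end{proof}

\begin{lema}\label{monodromy}
Let $(V_a)$ and $(W_a)$ be finite families of $k\Gamma$-modules indexed by integers. If $\bigoplus_a\CV_a(-a)\cong\bigoplus_a\CW_a(-a)$, then $V_a\cong W_a$ for all $a$.
\end{lema}
\begin{proof}
On $C_i$ the transition functions are constant. So our bundles are trivial on $C_i$, by trivializations which agree with the given ones over $U_1'$. Since $C_i$ is a plane curve, $H^0(C_i,\CO)=k$ and $H^0(C_i,\CO(-b))=0$ for $b>0$. Thus an isomorphism between the two direct sums restricts on $C_i$ to a block triangular matrix, whose diagonal blocks are linear bijections $\psi_{a,i}:V_a\to W_a$.

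Fix $a$. The maps $\psi_{a,i}$ are the restrictions of one morphism $\CV_a\to\CW_a$. On $C_i$, the matrix of this morphism is $\psi_{a,i}$ over $U_1'$, and $\gamma_i\psi_{a,i}\gamma_i^{-1}$ over $U_2'$. Now any two of the plane curves $C_i$ meet. If $|i-j|\geq2$, then $C_i$ and $C_j$ meet in $U_1'$, so $\psi_{a,i}=\psi_{a,j}$. As $N\geq4$, this shows that $\psi=\psi_{a,i}$ does not depend on $i$. The curves $C_i$ and $C_{i+1}$ meet in $U_2'$, so $\gamma_i\psi\gamma_i^{-1}$ does not depend on $i$ either. Since $\gamma_1=1$, the bijection $\psi$ is $\Gamma$-linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
We have a ring homomorphism by Lemma~\ref{mult}. Suppose that $\sum_mx_mT^m$ maps to zero in $\sa(E)$, and write $x_m=[V_m]-[W_m]$. Then $\bigoplus_m\Phi_m(V_m)$ and $\bigoplus_m\Phi_m(W_m)$ are stably isomorphic over $E$. Lemmas~\ref{sheaf} and~\ref{monodromy} give $\sum_mx_mq_m(u)=0$ in $a(\Gamma)[u]$. The $q_m$ have distinct degrees and $a(\Gamma)$ is torsion free, so all the $x_m$ are zero.
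\end{proof}

\section{Rank two}

In this section $p$ is odd and $E=\langle g_1\rangle\times\langle g_2\rangle\cong C_p\times C_p$. We write $H^*(E,k)=\Lambda(x_1,x_2)\otimes k[y_1,y_2]$, where $x_1,x_2$ is the basis of $H^1(E,\F_p)$ dual to $g_1,g_2$, and $y_1,y_2$ are the periodicity classes of the two factors.

Let $\ff$ be the free Lie algebra over $k$ on two generators $X$ and $Y$. An $\ff$-module is a vector space with two arbitrary endomorphisms, and $X$ acts on a tensor product as $X\otimes1+1\otimes X$, and likewise $Y$. For $\lambda\in\F_p^\times$, we denote by $V_\lambda$ the twist of $V$ by the automorphism $(X,Y)\mapsto(\lambda X,\lambda Y)$.

\begin{teo}\label{two}
Let $c\in k$. To each $\ff$-module $V$ one can attach a $kE$-module $\Psi(V)$, in such a way that the following hold in the stable category.
\begin{enumerate}
\item $\Psi(V\oplus W)\cong\Psi(V)\oplus\Psi(W)$ and $\Psi(V)\otimes\Psi(W)\cong\Psi(V\otimes W)^{\oplus8}$.
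\item $\Psi(V)\cong\Psi(V')$ if and only if $V\cong V'$.
\item $\Omega\Psi(V)\cong\Psi(V)$, and the support of $\Psi(V)$ is contained in the point $y_1=cy_2$.
\item For $\lambda\in\F_p^\times$, the twist of $\Psi(V)$ by $g\mapsto g^\lambda$ is isomorphic to $\Psi(V_\lambda)$.
\end{enumerate}
In particular, $[V]\mapsto\frac18[\Psi(V)]$ is an injective ring homomorphism $a(\ff)\to\Q\sa(E)$.
\end{teo}

We first construct a functor which turns a scalar variable into a cohomology class. For a group $\langle g\rangle$ of order $p$, consider the usual free resolution of $k$, with one generator $\epsilon_i$ in each degree, and differentials alternately $g-1$ and $\sum_rg^r$. It has a diagonal approximation whose component of bidegree $(i,j)$ is
$$\epsilon_{i+j}\mapsto\begin{cases}\epsilon_i\otimes\epsilon_j&\text{if $i$ is even,}\\ \epsilon_i\otimes g\epsilon_j&\text{if $i$ is odd and $j$ is even,}\\ \sum_{0\leq r<s<p}g^r\epsilon_i\otimes g^s\epsilon_j&\text{if $i$ and $j$ are odd}\end{cases}$$
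(see \cite{brown}, Section V.1). What matters is that this depends only on the parities of $i$ and~$j$. Dualize, and take the tensor product over the two factors of $E$. We obtain an injective resolution $I$ of $k$ over $kE$, with commuting chain maps $y_1,y_2$ of degree 2 given by the periodicities. We also obtain a $kE$-linear chain map $\mu:I\otimes I\to I$, which is $k[y_1,y_2]$-bilinear and has $1\in k\subseteq I^0$ as a left unit. On $I^E=H^*(E,k)$ it is the cup product.

\begin{nota}
Set $J=I[y_2^{-1}]$, $t=y_1y_2^{-1}-c$ and $R=k[t]$. Each term of $J$ is a free $RE$-module of rank two. Moreover $J$ is contractible over $R$, because the complete resolution for $\langle g_2\rangle$ has a $k$-linear contraction of period two. So if $M$ is a bounded complex of finitely generated $RE$-modules, then $M\otimes_RJ$, with the diagonal action, is an acyclic complex of free $kE$-modules. We denote by $\CF(M)$ its module of cocycles of degree zero, viewed in the stable category of all $kE$-modules.
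\end{nota}

We use the following facts from \cite{BK}. Taking cocycles of degree zero is a tensor triangulated equivalence from the homotopy category of acyclic complexes of injective modules to the stable category of all modules. Moreover, for any complex $Q$ of injective modules, the map $Q\to I\otimes Q$ is a homotopy equivalence. Note also that $\hat H^*(E,\CF(M))$ is the cohomology of $(M\otimes_RJ)^E$.

\begin{lema}\label{functor}
The functor $\CF$ is an exact functor on the bounded derived category of finitely generated $RE$-modules, and it commutes with the action of $H^*(E,k)$. Moreover:
\begin{enumerate}
\item $\CF(M)\otimes\CF(M')\cong\CF(M\otimes^{\mathbf L}_RM')$.
\item The class $y_2$ acts invertibly on $\CF(M)$, and $\CF(t\cdot\mathrm{id}_M)$ is the action of $y_1y_2^{-1}-c$.
\item If $M$ is a finite dimensional module, so is $\CF(M)$.
\item $\CF$ commutes with twisting by $g\mapsto g^\lambda$, for $\lambda\in\F_p^\times$.
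\end{enumerate}
\end{lema}
\begin{proof}
The functor $-\otimes_RJ$ takes short exact sequences to termwise split exact sequences. It also commutes with tensoring over $k$ by bounded complexes of $kE$-modules. This gives the first sentence. Assertion 3 is clear.

For Assertion 1, we can assume that $M$ and $M'$ are bounded complexes of lattices, that is, of modules which are free over $R$. Since $\mu$ is bilinear, it induces a natural chain map
$$(M\otimes_RJ)\otimes_k(M'\otimes_RJ)\longrightarrow(M\otimes_RM')\otimes_RJ.$$
We claim that it is a homotopy equivalence. A non zero lattice contains a fixed vector spanning an $R$-direct summand, so every lattice has a filtration with quotients the trivial lattice $R$. It is thus enough to treat $\mu:J\otimes J\to J$. This map is the increasing union of the maps $y_2^{-n}I\otimes y_2^{-n}I\to y_2^{-2n}I$. Each of them is a quasi-isomorphism between bounded below complexes of injective modules, hence a homotopy equivalence. The inclusions are termwise split, so the unions are homotopy colimits, and the claim follows.

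For Assertion 2, set $Q=M\otimes_RJ$. The map $I\otimes Q\to Q$ induced by $\mu$ is left inverse to the homotopy equivalence $Q\to I\otimes Q$. So a class $\xi\in I^E$ acts on $Q$ as $\mu(\xi,-)$. In particular, the class $y_i$ acts as the operator $y_i$.

For Assertion 4, view $\lambda$ as an integer between $1$ and $p-1$. The formulas
$$\epsilon_{2j}\mapsto\lambda^j\epsilon_{2j},\qquad\epsilon_{2j+1}\mapsto\lambda^j(1+g+\cdots+g^{\lambda-1})\epsilon_{2j+1}$$
define an automorphism of the resolution for $\langle g\rangle$ which is semilinear with respect to $g\mapsto g^\lambda$. The resulting semilinear automorphism of $J$ rescales $y_1$ and $y_2$ by the same factor, so it commutes with $t$.
\end{proof}

\begin{defi}
Set $\bar R=R/(t^4)$. For an $\ff$-module $V$, let $M_V=V\otimes_k\bar R$, where $g_1$ acts as $1+t^3X$ and $g_2$ as $1+t^3Y$. Set $\zeta=x_1x_2(y_1-cy_2)\in H^4(E,k)$, and
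$$\Psi(V)=\CF(M_V)\otimes k/\zeta\otimes(k\oplus\Omega k).$$
\end{defi}

As $t^6=0$ in $\bar R$, the module $M_V$ is indeed an $\bar RE$-module, and $M_V\otimes_{\bar R}M_W=M_{V\otimes W}$. The derived tensor product over $R$ is controlled by the usual obstruction to lifting $M_V$ modulo $t^8$. The class $\zeta$ has been chosen to kill this obstruction.

\begin{lema}\label{obstruction}
Set $M=M_{V\otimes W}$. In the derived category of $RE$-modules there is an exact triangle
$$M[1]\longrightarrow M_V\otimes_R^{\mathbf L}M_W\longrightarrow M\stackrel{\kappa}{\longrightarrow}M[2]$$
in which $\kappa=x_1x_2\,t\,\varphi$, for some endomorphism $\varphi$ of $M$.
\end{lema}
\begin{proof}
Set $\tilde M=V\otimes_kR$ and $P=kE\otimes_k\tilde M$, with $E$ acting on the first factor. Let $P'$ be the kernel of the surjection $\nu:P\to M_V$ sending $g\otimes v$ to $g\bar v$. Reduction modulo $t^4$ gives an exact sequence of $\bar RE$-modules
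$$0\to M_V\to P'/t^4P'\to P/t^4P\to M_V\to0,$$
where the first term is identified with $t^4P/t^4P'$ by $\nu(z)\mapsto t^4z$. The two middle terms, tensored over $\bar R$ with the free $\bar R$-module $M_W$, form a complex which computes $M_V\otimes_R^{\mathbf L}M_W$. So we have a triangle as stated, with $\kappa=\pm o\otimes\mathrm{id}$, where $o$ is the class of this sequence in $\Ext^2_{\bar RE}(M_V,M_V)$.

For $0\leq i,j<p$, let $\rho(g_1^ig_2^j)=(1+t^3X)^i(1+t^3Y)^j$, acting on $\tilde M$. We map the bar resolution of $M_V$ over $\bar RE$ to the sequence above. In degree 0 we take the identity of $kE\otimes M_V$, and in degree 1 the map $[g]\bar v\mapsto g\otimes v-1\otimes\rho(g)v$. The boundary $g[h]\bar v-[gh]\bar v+[g]h\bar v$ is then sent to $1\otimes\big(\rho(gh)-\rho(g)\rho(h)\big)v$. So $o$ is represented by the cocycle
$$(g,h)\mapsto t^{-4}\big(\rho(gh)-\rho(g)\rho(h)\big)\pmod{t^4}.$$
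Since $3p\geq9$, the $p$-th powers of $1+t^3X$ and $1+t^3Y$ are $1$ modulo $t^8$. It follows that
$$\rho(gh)-\rho(g)\rho(h)\equiv x_2(g)\,x_1(h)\,t^6[X,Y]\pmod{t^8}.$$
Now $E$ acts trivially on $tM_V$ and on $M_V/t^3M_V$, so $t[X,Y]$ is an $\bar RE$-endomorphism of $M_V$ with values in the fixed points. Hence $o=\pm x_1x_2\,t\cdot t[X,Y]$, as required.
\end{proof}

For a $kE$-module $N$, set $\tau(N)=\dim\hat H^0(E,N)+\dim\hat H^1(E,N)$.

\begin{lema}\label{count}
For every $\ff$-module $V$,
$$\tau\big(\Psi(V)\big)=4\big(11\dim V+\dim\Hom_\ff(k,V)+\dim\Hom_\ff(V,k)\big).$$
\end{lema}
\begin{proof}
Write $M=M_V$, $v=\dim V$, $h=\dim\Hom_\ff(k,V)$ and $h'=\dim\Hom_\ff(V,k)$. The norms $(g_i-1)^{p-1}$ vanish on $M$. So, up to signs, $(M\otimes_RJ)^E$ is the tensor product of $k[y_2^{\pm1}]$ with the complex
$$M\xrightarrow{\ t^3(X,Y)\ }Mx_1\oplus Mx_2\xrightarrow{\ t^3(Y,-X)\ }Mx_1x_2.$$
Let $K^0,K^1,K^2$ be the cohomology groups of this complex. Then
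$$K^0=V^\ff\oplus tV\oplus t^2V\oplus t^3V,\qquad K^2=M/t^3(XV+YV).$$
Their dimensions are $3v+h$ and $3v+h'$. The Euler characteristic is zero, so $\tau(\CF(M))=12v+2h+2h'$.

By Lemma~\ref{functor}, the class $\zeta y_2^{-1}$ acts as $x_1x_2t$. This factors through the action of $x_1x_2$ on the cohomology of $\CF(tM)$. As $E$ acts trivially on $tM$, that cohomology is $tM\otimes_RH^*(E,k)[y_2^{-1}]$, with its obvious module structure. Hence $x_1x_2t$ is zero on $K^1$ and $K^2$, and maps $K^0$ to $K^2$ by $\pm t$. Its rank is $h+v+h'$. The long exact sequence for $k/\zeta$ now gives
$$\tau\big(\CF(M)\otimes k/\zeta\big)=2\big(12v+2h+2h'-(h+v+h')\big)=2(11v+h+h').$$
The factor $k\oplus\Omega k$ doubles this number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
By Lemma~\ref{functor}, the module $\CF(M_V)$ is isomorphic to $\Omega^2\CF(M_V)$ and is annihilated by $(y_1-cy_2)^4$. This gives Assertion 3. The automorphism $g\mapsto g^\lambda$ turns $M_V$ into $M_{V_\lambda}$ and multiplies $\zeta$ by a scalar. This gives Assertion 4.

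For Assertion 1, additivity is clear. In $\sa(E)$, set $\omega=[\Omega k]$, $z=[k/\zeta]$ and $F_V=[\CF(M_V)]$, so that $\omega^2F_V=F_V$. Apply $\CF$ to the triangle of Lemma~\ref{obstruction}. The morphism $\CF(\kappa)$ is a multiple of $\zeta$, so it vanishes after tensoring with $k/\zeta$, by Lemma~\ref{productive}. Therefore
$$zF_VF_W=(1+\omega)zF_{V\otimes W}.$$
We also have $z^2=(1+\omega^3)z$. Hence
$$[\Psi(V)][\Psi(W)]=(1+\omega)^4zF_{V\otimes W}=8(1+\omega)zF_{V\otimes W}=8[\Psi(V\otimes W)].$$

For Assertion 2, suppose that $\Psi(V)\cong\Psi(V')$. Tensor with $\Psi(W^*)$, and apply Assertion~1 and Lemma~\ref{count}. We find that for every $\ff$-module $W$, the number
$$11\dim W\dim V+\dim\Hom_\ff(W,V)+\dim\Hom_\ff(V,W)$$
does not change when $V$ is replaced by $V'$. Choose $\beta\in k$ which is not an eigenvalue of $X$ on $V$ or $V'$. Taking $W$ of dimension one, with $X=\beta$, we get $\dim V=\dim V'$.

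Now let $W$ be arbitrary, and define $W^+=W\oplus W$ by
$$X(w_1,w_2)=(Xw_1,\beta w_2),\qquad Y(w_1,w_2)=(Yw_1+w_2,0).$$
The subspace $0\oplus W$ generates $W^+$, and $X$ acts on it as $\beta$. So $\Hom_\ff(W^+,V)=0$. Also $X$ acts as $\beta$ on $W^+/(W\oplus0)$, so $\Hom_\ff(V,W^+)=\Hom_\ff(V,W)$. The same holds for $V'$. Using $W^+$ in place of $W$ above, we get $\dim\Hom_\ff(V,W)=\dim\Hom_\ff(V',W)$. By Lemma~\ref{auslander}, it follows that $V\cong V'$.
\end{proof}

\section{Universal groups}

\begin{defi}
A finite group $G$ is {\em universal} (over $k$) if for every finitely generated group $\Gamma$, there is an injective ring homomorphism $T\,a(\Gamma)[T]\to\Q a(G)$.
\end{defi}

\begin{teo}\label{main}
Let $G$ be a finite group.
\begin{enumerate}
\item If $G$ contains $(C_p)^3$, then $G$ is universal.
\item If $p$ is odd, then $G$ is universal if and only if its Sylow $p$-subgroups are not cyclic.
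\end{enumerate}
\end{teo}
\begin{proof}
Assertion 1 follows from Theorem~\ref{three} and Lemma~\ref{lift}.

Let $p$ be odd. If the Sylow $p$-subgroups are cyclic, then $kG$ has finitely many indecomposable modules, so $\Q a(G)$ is finite dimensional and $G$ is not universal. Otherwise $G$ has a subgroup $E\cong C_p\times C_p$. Let $A$ be the algebra of fixed points of $\F_p^\times$ in $\Q a(\ff)$. By Lemma~\ref{lift}, it is enough to embed $T\,a(\Gamma)[T]$ in $A$, and $A$ in $\Q\sa(G)$.
\mpn
{\em Embedding $T\,a(\Gamma)[T]$ in $A$.} Let $\mathfrak u$ be the Lie algebra with basis $X,Y_1,Y_2,Y_3$, where $[X,Y_1]=Y_2$, $[X,Y_2]=Y_3$, and the other brackets of basis elements are zero. As $p\geq3$, it has a $p$-map which vanishes on this basis. Let $U$ be the corresponding finite group scheme of height one. Its group algebra is local, and the $Y_i$ define a subgroup scheme $(\alpha_p)^3$. An element $\lambda\in\F_p^\times$ acts on $U$ by $X\mapsto\lambda X$ and $Y_i\mapsto\lambda^iY_i$.

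Apply Theorem~\ref{three} to $U\rtimes\F_p^\times$, and restrict to $U$. We get a ring homomorphism $T\,a(\Gamma)[T]\to\sa(U)$ with values in the fixed points of $\F_p^\times$. It is injective, since it is so after further restriction to $(\alpha_p)^3$. By Lemma~\ref{lift}, it lifts to the fixed points in $\Q a(U)$. Finally, the map $\ff\to\mathfrak u$ sending $X$ to $X$ and $Y$ to $Y_1$ is surjective and equivariant, so inflation embeds these fixed points in $A$.
\mpn
{\em Embedding $A$ in $\Q\sa(G)$.} Apply Theorem~\ref{two} with $c\notin\F_{p^2}$, and let $B\cong A$ be the image of $A$ in $\Q\sa(E)$. The elements of $B$ are invariant under the scalar automorphisms of $E$, and they are combinations of modules supported at the point $y_1=cy_2$. This point is not rational over $\F_p$, so these modules are projective over every proper subgroup of $E$. The Mackey formula then gives
$$\Res^G_E\Ind_E^Gy=\sum_{g\in N_G(E)/E}{}^gy\qquad\text{for }y\in B.$$
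Since $c$ is not a root of a non zero polynomial of degree at most two over $\F_p$, only scalar automorphisms of $E$ fix our point. So if $x\in B$, then $x\cdot{}^gy=0$ unless $g$ acts on $E$ as a scalar, and in that case ${}^gy=y$. Let $n\geq1$ be the number of elements of $N_G(E)/E$ acting as scalars. We obtain
$$x\cdot\Res^G_E\Ind_E^Gy=n\,xy\qquad\text{for }x,y\in B.$$
Taking for $x$ the identity element of $B$, we see that $\Ind_E^G$ is injective on $B$. By the projection formula, $\Ind_E^Gx\cdot\Ind_E^Gy=n\,\Ind_E^G(xy)$. So $\frac1n\Ind_E^G$ is an injective ring homomorphism from $B$ to $\Q\sa(G)$.
\end{proof}

\begin{coro}
Let $G$ be a universal group.
\begin{enumerate}
\item For every finitely generated group $\Gamma$, there is an element $s\in\Q a(G)$ such that $\Q a(\Gamma)$ is isomorphic to a unital subalgebra of $\Q a(G)[s^{-1}]$.
\item For every $n\geq1$, there is an element $z\in a(G)$ such that $z^n\neq0$ and $z^{n+1}=0$.
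\end{enumerate}
\end{coro}
\begin{proof}
For Assertion 1, let $s$ be the image of $T$. The embedding extends to a unital homomorphism $\Q a(\Gamma)[T^{\pm1}]\to\Q a(G)[s^{-1}]$. It is injective because $T$ is not a zero divisor.

For Assertion 2, by \cite{zemanek} or \cite{BC} there are a finite group $H$ and a non zero element $x\in a(H)$ with $x^2=0$. Let $\Gamma=H^n$, and let $y\in a(\Gamma)$ be the sum of the inflations of $x$ along the $n$ projections. Then $y^{n+1}=0$, and $y^n$ is $n!$ times the external product $x\times\cdots\times x$. This is non zero, because the external product is injective on tensor products in a Green field (\cite{BR}, Proposition 3.10 and Example 3.19). We take for $z$ a suitable integer multiple of the image of $yT$.
\end{proof}

\subsection*{Examples}

1) In characteristic 3, the group $C_3\times C_3$ is universal. So its Green ring reflects the homogeneous relations between tensor products for all symmetric groups, all finite simple groups, and all the groups $SL_n(\mathbb Z)$.
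\mpn
2) Let $p$ be odd, and let $\mathfrak g$ be a Lie algebra over $k$ generated by two elements. Then $a(\mathfrak g)$ is a subring of $a(\ff)$, so it embeds in $\Q a(C_p\times C_p)$, by Theorem~\ref{two} and Lemma~\ref{lift}. No variable $T$ is needed here. We do not know whether $T$ can be dispensed with for groups.
\mpn
3) Let $p$ be odd, and let $V$ be the augmentation ideal of $k[X,Y]/(X^p,Y^p)$. Up to projective summands, the modules $V^{\otimes n}$ are the pairwise non isomorphic syzygies of $k$, so $[V]$ is transcendental over $\Q$. By Theorem~\ref{two}, the same holds for $[\Psi(V)]$. Hence $C_p\times C_p$ has an indecomposable periodic module which is not algebraic. This should be compared with Craven's conjecture relating these two properties \cite{craven}.
\mpn
4) For $p=2$, the Klein four group is not universal, since its Green ring is reduced \cite{conlon}. Our methods do not decide the case of $C_4\times C_2$.

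\section{The composition product}

In this section $k$ can be any field of characteristic $p$, and $\F$ is a field of characteristic~0. We identify $k(G\times G)$-modules with $(kG,kG)$-bimodules, and give $\F\otimes a(G\times G)$ the product $\circ$ induced by $\otimes_{kG}$. Bouc and Romero ask in Example 3.19 of \cite{BR} whether this algebra is always semisimple.

\begin{teo}
For a finite group $G$, the following conditions are equivalent:
\begin{enumerate}
\item The order of $G$ is prime to $p$.
\item The algebra $\big(\F\otimes a(G\times G),\circ\big)$ is semisimple.
\item This algebra has no non zero two-sided ideal of square zero.
\end{enumerate}
\end{teo}
\begin{proof}
$1\Rightarrow2$: We can assume that $\F=\Q$. The algebra is finite dimensional, and the form $\dim\Hom(-,-)$ on it is symmetric and positive definite. Left composition with a bimodule $B$ is adjoint to left composition with $\Hom_{kG}(B,kG)$. So the orthogonal of a left ideal is a complementary left ideal, as in Corollary 3.20 of \cite{BR}.
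\mpn
$2\Rightarrow3$: This is clear.
\mpn
$3\Rightarrow1$: For left $kG$-modules $M'\subseteq M$ and right $kG$-modules $N'\subseteq N$, set $\bar M=M/M'$, $\bar N=N/N'$, and
$$r(M',M;N',N)=\big[(M\otimes N)/(M'\otimes N')\big]-[\bar M\otimes N]-[M\otimes\bar N]+[\bar M\otimes\bar N].$$
This is additive in the pair $(N',N)$, and it vanishes if $N'=0$ or $N'=N$. So it vanishes whenever $N'$ is a direct summand of $N$. For a bimodule $B$, right exactness gives
$$r(M',M;N',N)\circ[B]=r(M',M;N'_B,N\otimes_{kG}B),$$
where $N'_B$ is the image of $N'\otimes_{kG}B$. There is a similar formula on the left. So the elements $r(M',M;N',N)$ span a two-sided ideal $\mathcal I$.

Each of the four terms of such an element is the class of a bimodule of the form $B=(P\otimes Q)/(P'\otimes Q')$. Let $D$ be the vector space $N\otimes_{kG}P$, and let $D'$ and $D''$ be the images of $N\otimes_{kG}P'$ and $N'\otimes_{kG}P$ in $D$. Then $N\otimes_{kG}B=(D\otimes Q)/(D'\otimes Q')$, and $N'_B$ is the image of $D''\otimes Q$. Choosing a basis of $D$ which contains bases of $D'$ and $D''$, we see that $N'_B$ is a direct summand. It follows that $\mathcal I\circ\mathcal I=0$.

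Suppose that $p$ divides $|G|$. Let $M$ and $N$ be the projective covers of the trivial left and right modules, of dimension $n\geq2$, and let $M'$ and $N'$ be their socles, which have dimension one. The bimodule $(M\otimes N)/(M'\otimes N')$ has a simple top, so it is indecomposable, and its dimension is $n^2-1$. The other three terms have dimension at most $n(n-1)$. Hence $r(M',M;N',N)\neq0$, and $\mathcal I\neq0$.
\end{proof}

\begin{rem}
By Corollary 3.18 of \cite{BR}, the Green field $\F a_k$ is therefore semisimple on a class of groups exactly when all these groups have order prime to $p$.
\end{rem}

\end{document}
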